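\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bt}{\bar t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\vac}{|0\rangle}
\newcommand{\one}{\langle\mathbf 1|}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf On Bethe vectors in $U_q(\widehat{\mathfrak{gl}}_N)$-based integrable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We construct Bethe vectors by a single creation operator in integrable models with a trigonometric $R$-matrix of arbitrary rank. This $R$-matrix admits no numerical twist suitable for such a construction, and we use a twist with oscillator entries instead. For models with one nonconstant vacuum eigenvalue we prove that the resulting commuting family, which is polynomial in the monodromy matrix entries, generates semi-on-shell and on-shell Bethe vectors. The result holds for all $N$, all $q^2\ne0,1$, and all diagonal boundary twists. It follows from a product formula that also covers spin chains with arbitrary highest weights.
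\end{abstract}

\section{Introduction}

Gromov, Levkovich-Maslyuk and Sizov \cite{GLS} conjectured that the eigenvectors of $\mathfrak{gl}_N$-invariant spin chains can be created by a single operator. For $N=3$ this was proved by Liashyk and Slavnov \cite{LS} by means of the nested algebraic Bethe ansatz (NABA). Here we treat the corresponding problem for the trigonometric $R$-matrix of $U_q(\widehat{\mathfrak{gl}}_N)$, for every $N$.

Bethe vectors of higher rank are usually described by the recursion of Kulish and Reshetikhin \cite{KR,BR}, by trace and combinatorial formulas \cite{TV}, or by projections of Drinfeld currents \cite{KPT}. All these descriptions involve $N-1$ sets of Bethe parameters. The expression proposed in \cite{GLS},
\begin{equation}\label{GLSform}
B^g(u_1)\cdots B^g(u_M)\vac ,
\end{equation}
involves only the first set. The operator $B^g$ comes from Sklyanin's separation of variables (SoV) \cite{Skl}. It is evaluated on a monodromy matrix twisted by a non-diagonal numerical matrix. The theorem of \cite{LS} concerns $\mathfrak{gl}_3$-invariant models in which $T_{23}(u)\vac=0$ before twisting. It states that \eqref{GLSform} is proportional to a Bethe vector as soon as the first group of Bethe equations holds. Ryan and Volin later proved the conjecture for rational chains of any rank in symmetric representations \cite{RV1}, and separated variables in arbitrary compact representations \cite{RV2}.

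Less is known in the trigonometric case. Smirnov \cite{Smi} constructed a commuting family of Sklyanin type for $U_q(\widehat{\mathfrak{sl}}_N)$, but did not relate it to Bethe vectors. Maillet and Niccoli \cite{MN1,MN2} constructed an SoV basis for the fundamental chain with generic inhomogeneities, a twist with simple spectrum, and $q$ not a root of unity. They also rewrote the eigenvectors in an algebraic Bethe ansatz form. Their operator is defined through the SoV basis, and its relation to \cite{Smi} was left open. For $N\ge3$ we know of no earlier creation operator given by an explicit polynomial in the monodromy matrix entries.

The difficulty is that the rational construction rests on $GL_N$ invariance. For $q^2\neq1$ the only invertible numerical matrices satisfying the $RTT$-relation are diagonal, and with a diagonal twist Sklyanin's operator annihilates the vacuum of the models in question. We replace the numerical twist by a bidiagonal quantum matrix built from $N-2$ oscillators. We prove that the corresponding operator $B^g$ produces the Bethe vectors of the \emph{original} model, with an explicit normalization: the oscillators drop out of the result. They can also be removed from the operator itself, whose coefficients then depend on the numbers of Bethe parameters. Roots of unity, homogeneous chains and periodic boundary conditions are all allowed.

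Section~\ref{S-NABA} fixes our conventions for NABA and defines the operator $B$. The twist is introduced in section~\ref{S-TW}, and the results are stated in section~\ref{S-MR}. Section~\ref{S-AS} describes the behavior of $B$ when one site is added to a model. This is used in section~\ref{S-ACT} to compute the action of $B$ on Bethe vectors, and the proofs are completed in section~\ref{S-PR}. Appendix~\ref{A-COMP} contains two formulas for composite models. Appendix~\ref{A-INV} deals with the invertibility of $B$ in spin chains.

\section{Basic notions of NABA}\label{S-NABA}

Let $W=\mathbb C^N$ have basis $e_1,\dots,e_N$, and let $q^2\ne0,1$. The $R$-matrix is
\begin{equation}\label{R}
R(u,v)=f(u,v)\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}
+g(u,v)\sum_{i<j}\bigl(uE_{ij}\otimes E_{ji}+vE_{ji}\otimes E_{ij}\bigr),
\end{equation}
where
\begin{equation}\label{fg}
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad g(u,v)=\frac{q-q^{-1}}{u-v},\qquad f(q^{-2}u,v)=\frac1{f(v,u)}.
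\end{equation}
Each term of \eqref{R} either leaves two indices in place or exchanges them. The matrix $R$ satisfies the Yang--Baxter equation and $R_{12}(u,v)R_{21}(v,u)=f(u,v)f(v,u)$. At $u=v$ the ratio $R/f$ equals the permutation $P$.

A monodromy matrix $T(u)$ has entries acting in a space $\cH$ and obeys
\begin{equation}\label{RTT}
R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v).
\end{equation}
The product of two monodromy matrices with mutually commuting entries is again a monodromy matrix. We assume that for each $h\in\cH$ the vectors $T_{ij}(u)h$ are meromorphic in $u\ne0$, with values in a finite-dimensional subspace. We also assume that $\cH$ is graded by weights, with $T_{ij}$ adding the weight $\epsilon_j-\epsilon_i$. The vector $e_i$ has weight $\epsilon_i$. A vector of weight $\sum_a\nu_a(\epsilon_{a+1}-\epsilon_a)$ is said to have coloring $(\nu_1,\dots,\nu_{N-1})$.

\subsection{Notation}

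We use the shorthand of \cite{LS}. A bar denotes a set of variables, and $\bw_j=\bw\setminus w_j$. If a function or a commuting family of operators is evaluated on a set, the product over that set is understood. For instance, $f(\bw_j,w_j)=\prod_{i\ne j}f(w_i,w_j)$.

We write $T^{(s)}$ for the block $(T_{ij})_{s\le i,j\le N}$. It is a monodromy matrix of smaller size. All our definitions and lemmas apply to matrices with indices $s,\dots,N$ after relabeling. We put $V=\mathrm{span}(e_2,\dots,e_N)$.

\subsection{Bethe vectors}

A \emph{vacuum flag} is a chain of graded subspaces $\cH=\cH_1\supset\cH_2\supset\dots\supset\cH_N=\mathbb C\vac$ such that $T^{(s)}$ preserves $\cH_s$ and
\begin{equation}\label{flag}
T_{is}(u)h=\delta_{is}\lambda_s(u)h,\qquad i\ge s,\quad h\in\cH_{s+1}.
\end{equation}
Here the $\lambda_s$ are scalar functions, and $\lambda_N$ is the eigenvalue of $T_{NN}$ on $\vac$. Every model with a pseudovacuum has such a flag: for $s\ge2$ one takes the subspace generated from $\vac$ by the entries of $T^{(s)}$ \cite{KR,BR}.

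Given $\bw=\{w_1,\dots,w_M\}$, take $M$ copies of $W$, called sites. Let $\TT=T_1(w_1)\cdots T_M(w_M)$, and let $\one$ extract the component along $e_1^{\otimes M}$. Define
\begin{align}
\Phi(\bw;F)&=\one\,\TT F,\qquad F\in V^{\otimes M}\otimes\cH_2,\label{Phi}\\
D_0(x|\bw)&=T^{(2)}_0(x)R_{0M}(x,w_M)\cdots R_{01}(x,w_1).\label{D}
\end{align}
In \eqref{D} the $R$-matrices are restricted to $V\otimes V$. The nested monodromy matrix $D$ acts in $V^{\otimes M}\otimes\cH_2$. It has the vacuum flag $e_2^{\otimes M}\otimes\cH_s$, $s\ge3$, on which $D^{(3)}$ acts as $T^{(3)}$. Its vacuum eigenvalues are $\lambda_2(x)f(x,\bw)$, $\lambda_3(x),\dots,\lambda_N(x)$.

Let $\bt=(\bt^1,\dots,\bt^{N-1})$, with $\#\bt^s=M_s$ and $\bt^s=\emptyset$ for all other $s$. The Bethe vector is defined recursively by
\begin{equation}\label{BV}
\BB(\bt)=\Phi\bigl(\bt^1;\BB_D(\bt^2,\dots,\bt^{N-1})\bigr),
\end{equation}
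where $\BB_D$ is the Bethe vector of $D(x|\bt^1)$. For a $1\times1$ matrix the Bethe vector is the pseudovacuum. The Bethe equations are
\begin{equation}\label{BE}
\frac{\lambda_s(t^s_j)}{\lambda_{s+1}(t^s_j)}=\frac{f(t^s_j,\bt^s_j)}{f(\bt^s_j,t^s_j)}\,\frac{f(\bt^{s+1},t^s_j)}{f(t^s_j,\bt^{s-1})},\qquad j=1,\dots,M_s .
\end{equation}
If they hold for all $s\le N-1$, then $\BB(\bt)$ is \emph{on-shell} and satisfies \cite{KR,BR}
\[
\mathrm{tr}\,T(z)\,\BB(\bt)=\sum_{s=1}^N\lambda_s(z)f(z,\bt^{s-1})f(\bt^s,z)\;\BB(\bt).
\]
We call $\bt$ \emph{semi-on-shell} if \eqref{BE} holds for all $s\le N-2$. For $N=3$ this is the notion used in \cite{LS}.

\subsection{Quantum minors and the operator $B$}

Let $\Lambda=\bigoplus_k\Lambda^k$ be the algebra with generators $\xi_1,\dots,\xi_N$ and relations
\[
\xi_a^2=0,\qquad \xi_b\xi_a=-q^{-1}\xi_a\xi_b\quad(a<b).
\]
We identify $\Lambda^1$ with $W$. The subalgebra generated by $\xi_2,\dots,\xi_N$ is denoted by $\Lambda(V)$. The relations span the kernel of $R(q^{-2}z,z)$. Hence, by \eqref{RTT}, the formula
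\begin{equation}\label{minor}
\sT(z)\,\xi_{j_1}\cdots\xi_{j_k}=\sum_{i_1,\dots,i_k}\xi_{i_1}\cdots\xi_{i_k}\,
T_{i_1j_1}(q^{2-2k}z)\cdots T_{i_{k-1}j_{k-1}}(q^{-2}z)\,T_{i_kj_k}(z)
\end{equation}
defines an operator on $\Lambda\otimes\cH$, equal to the identity on $\Lambda^0\otimes\cH$. Its matrix elements are the quantum minors of $T$. We use sans-serif letters in the same way for other monodromy matrices.

Let $*$ denote one more copy of $W$, and set $m_R(\xi\otimes e_b)=\xi\xi_b$ and $m_L(\xi\otimes e_b)=\xi_b\xi$. On $\Lambda^k\otimes W\otimes\cH$ we have
\begin{equation}\label{split}
\sT(z)m_R=m_R\,\sT(q^{-2}z)T_*(z),\qquad \sT(z)m_L=m_L\,T_*(q^{-2k}z)\sT(z).
\end{equation}
Together with \eqref{flag}, the first identity gives
\begin{equation}\label{onvac}
\sT(z)(\xi\xi_1\otimes h)=\lambda_1(z)\bigl(\sT^{(2)}(q^{-2}z)(\xi\otimes h)\bigr)\xi_1,\qquad \xi\in\Lambda(V),\quad h\in\cH_2 .
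\end{equation}

Below, $\xi_N$ also stands for left multiplication by $\xi_N$. We define $\Xi_k(z):\cH\to\Lambda^k\otimes\cH$ and $B(z):\cH\to\cH$ by
\begin{equation}\label{B}
\Xi_k(z)=\bigl(\xi_N\sT(z)\bigr)^k\cdot1,\qquad \Xi_N(z)=\xi_N\xi_{N-1}\cdots\xi_1\,B(z).
\end{equation}
The operator $B(z)$ is a polynomial of degree $N(N-1)/2$ in the entries of the first $N-1$ rows of $T$. It adds the coloring $(1,2,\dots,N-1)$. For $N=2$ it equals $T_{12}(z)$, and for $N=3$
\[
B(z)=\sum_{j=1,2}\Bigl(T_{1j}(q^{-2}z)T_{23}(z)-q^{-1}T_{2j}(q^{-2}z)T_{13}(z)\Bigr)T_{j3}(z).
\]
Formula \eqref{B} is a trigonometric version of the sum of products of minors used in \cite{GLS,RV1}. Operators of this kind, and their commutativity, are due to Smirnov \cite{Smi}. Since his conventions differ from ours, we prove $[B(z),B(w)]=0$ in section~\ref{S-AS}.

We denote by $B_s(z)$ the operator \eqref{B} of the block $T^{(s)}$, acting in $\cH_s$. Thus $B_1=B$ and $B_N=1$. The operator \eqref{B} of $D(x|\bw)$ is denoted by $\cB(x|\bw)$.

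\section{Twisted NABA-solvable models}\label{S-TW}

From now on $T^0(u)$ is the monodromy matrix of the model to be solved. It has a vacuum flag $\cH^0_s$, with $\vac$ of weight zero, and Bethe vectors $\BB^0(\bt)$. A diagonal boundary twist, if present, is included in $T^0$.

A constant matrix $K$ satisfies \eqref{RTT} if and only if it is a quantum matrix \cite{FRT}. This means that for $i<j$ and $a<b$
\begin{equation}\label{qm}
\begin{gathered}
K_{kb}K_{ka}=qK_{ka}K_{kb},\qquad K_{jk}K_{ik}=qK_{ik}K_{jk},\\
[K_{ja},K_{ib}]=0,\qquad [K_{jb},K_{ia}]=(q-q^{-1})K_{ib}K_{ja}.
\end{gathered}
\end{equation}
An invertible numerical solution of \eqref{qm} is diagonal, so we look for an operator-valued one. On Laurent polynomials in $\beta_2,\dots,\beta_{N-1}$ define
\begin{equation}\label{K}
K=\sum_{i=1}^N\alpha_iE_{ii}+\sum_{a=2}^{N-1}\beta_aE_{a,a+1},\qquad
\alpha_i\,\beta^{\mathbf m}=q^{m_{i-1}-m_i}\beta^{\mathbf m},
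\end{equation}
where $\beta^{\mathbf m}=\prod_a\beta_a^{m_a}$ and $m_0=m_1=m_N=0$. The only noncommuting entries obey $\beta_a\alpha_a=q\alpha_a\beta_a$ and $\alpha_{a+1}\beta_a=q\beta_a\alpha_{a+1}$. Hence \eqref{qm} holds, and
\begin{equation}\label{twist}
T(u)=KT^0(u)
\end{equation}
is a monodromy matrix. We give $\beta_a$ the weight $\epsilon_{a+1}-\epsilon_a$. The subspaces
\[
\cH_s=\mathbb C[\beta_s^{\pm1},\dots,\beta_{N-1}^{\pm1}]\otimes\cH^0_s,\qquad s\ge2,
\]
form a vacuum flag for $T$ with the same $\lambda_s$, because $\alpha_s=1$ on $\cH_{s+1}$. The Bethe vectors of $T$ are polynomials in the $\beta_a$, and
\begin{equation}\label{const}
\BB(\bt)\big|_{\beta=0}=\BB^0(\bt).
\end{equation}
Indeed, \eqref{BV} is a polynomial in the $T_{ij}$ applied to $\vac$, and no entry of $K$ lowers the degree in $\beta$.

We call $\cH_s$ \emph{uniform} if two conditions hold: its weights fill a coset of the lattice spanned by $\epsilon_{a+1}-\epsilon_a$, $a\ge s$, and all its weight spaces have the same finite dimension. If $\cH^0_2$ is finite-dimensional, then all $\cH_s$ with $s\ge2$ are uniform. This is the property of the twist on which the proof depends.

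The analog of the class considered in \cite{LS} consists of the models with
\begin{equation}\label{special}
T^0_{ij}(u)\vac=\kappa_i\delta_{ij}\vac,\qquad 2\le i,j\le N,
\end{equation}
where the $\kappa_i$ are nonzero constants and $\lambda_1(u)$ is arbitrary. We call these models \emph{special}. They include the chains with fundamental or symmetric tensor representations at the sites, for any inhomogeneities and any diagonal twist. In a special model $\cH^0_2=\mathbb C\vac$, and $\BB^0(\bt)=0$ unless $M_1\ge\dots\ge M_{N-1}$.

The relations \eqref{qm} can also be realized on polynomials in variables $\zeta_2,\dots,\zeta_{N-1}$. Put $\partial_a=\partial/\partial\zeta_a$, let $\hat n_a=\zeta_a\partial_a$, and let $\hat n_0=\hat n_1=\hat n_N=0$. Then
\begin{equation}\label{Tg}
T^g(u)=\Bigl(\sum_{i=1}^Nq^{\hat n_i-\hat n_{i-1}}E_{ii}+\sum_{a=2}^{N-1}\partial_aE_{a,a+1}\Bigr)T^0(u)
\end{equation}
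is a monodromy matrix. We denote its operator \eqref{B} by $B^g(u)$.

\section{Main results}\label{S-MR}

We call $\bt$ \emph{admissible} if the following regularity conditions hold.
\begin{itemize}
\item All $t^s_j$ are nonzero, and each factor $f$ or $\lambda$ in \eqref{BE} is finite and nonzero.
\item For every $s\le N-1$, the quantum minors of $T^{(s)}$, acting in $\cH_s$, have no poles on $\bt^s\cup q^{-2}\bt^{s-1}$.
\end{itemize}
Parameters admissible for $T^0$ are admissible for \eqref{twist}. In a special model the second condition only says that the minors of $T^0$ have no poles on $\bt^1$.

\begin{prop}\label{P-MAIN}
The operators $B^g(u)$ commute with each other. Let the model be special, and let $\bt$ be admissible and semi-on-shell, with $M_1\ge\dots\ge M_{N-1}$. Put $n_a=aM_1-M_a$. Then
\begin{equation}\label{main}
B^g(t^1_1)\cdots B^g(t^1_{M_1})\prod_{a=2}^{N-1}\frac{\zeta_a^{n_a}}{n_a!\,\kappa_{a+1}^{n_a}}\;\vac=\BB^0(\bt).
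\end{equation}
In particular, the left-hand side does not depend on the variables $\zeta_a$. If $\bt$ is on-shell, it is an on-shell Bethe vector of the transfer matrix $\mathrm{tr}\,T^0(z)$.
\end{prop}

The operator $B^g$ is the same for all colorings and all chain lengths. The sets $\bt^2,\dots,\bt^{N-1}$ enter the left-hand side of \eqref{main} only through their cardinalities.

As an illustration take $N=3$, $\kappa_3=1$ and $\zeta=\zeta_2$. One finds
\[
B^g(u)\,\zeta^n\vac=n(n-1)\zeta^{n-2}\,T^0_{12}(u)\vac+n\bigl(\lambda_1(u)-q^{n-2}\kappa_2\bigr)\zeta^{n-1}\,T^0_{13}(u)\vac .
\]
For the coloring $(1,0)$ we have $n=2$, and the equation $\lambda_1(u)=\kappa_2$ removes the second term. For the coloring $(1,1)$ we have $n=1$, and the first term is absent.

The oscillators can be eliminated. For $h\in\cH^0$ of coloring $(\nu_1,\dots,\nu_{N-1})$ put
\[
\iota(h)=\prod_{a=2}^{N-1}\zeta_a^{\,n_a+\nu_a-a\nu_1}\,h,
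\]
where negative powers are allowed. The operator $B^g(u)$ raises $\nu_1$ by one and $\nu_a-\hat n_a$ by $a$. It therefore preserves the image of $\iota$, and we can define $B_{\mathbf M}(u)=\iota^{-1}B^g(u)\,\iota$. Proposition~\ref{P-MAIN} then takes the form \eqref{GLSform}.

\begin{cor}\label{C-MAIN}
The operators $B_{\mathbf M}(u)$ act in $\cH^0$ and commute with each other. They are polynomials of degree $N(N-1)/2$ in the entries of $T^0$, with coefficients that are polynomial in the color operators $\nu_a$ and in $q^{\pm\nu_a}$. Under the assumptions of proposition~\ref{P-MAIN},
\[
B_{\mathbf M}(\bt^1)\vac=\prod_{a=2}^{N-1}n_a!\,\kappa_{a+1}^{n_a}\;\BB^0(\bt).
\]
\end{cor}

We derive proposition~\ref{P-MAIN} from the following statement, in which all $\lambda_s$ are arbitrary.

\begin{prop}\label{P-GEN}
Let $T$ have a vacuum flag with $\cH_s$ uniform for $s\ge2$. Let $\bt$ be admissible and semi-on-shell. Assume that for $2\le s\le N-1$ the operator $B_s(z)$ is invertible at all points $z\in\bt^{s-1}\cup q^{-2}\bt^{s-1}$. Then
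\begin{equation}\label{gen}
\BB(\bt)=C_1C_2\cdots C_{N-1}\vac,\qquad
C_s=\frac{B_s(\bt^s)\,B_s(q^{-2}\bt^{s-2})}{B_s(\bt^{s-1})\,B_s(q^{-2}\bt^{s-1})}.
\end{equation}
\end{prop}

This applies to the matrix \eqref{twist} whenever $\cH^0_2$ is finite-dimensional, and \eqref{const} then gives $\BB^0(\bt)$. In particular, it applies to finite-dimensional spin chains with arbitrary highest weights. For these, the invertibility assumption excludes only finitely many values of the Bethe parameters (see appendix~\ref{A-INV}). In special models it holds automatically.

\section{The operator $B$ and an additional site}\label{S-AS}

In this section $T$ is an arbitrary monodromy matrix. Attach a parameter $w$ to the site $*$ and set
\[
\hat T_0(z)=T_0(z)R_{0*}(z,w),\qquad \check T_0(z)=R_{0*}(z,w)T_0(z),\qquad \tau=T_*(w).
\]
Both $\hat T$ and $\check T$ are monodromy matrices acting in $W\otimes\cH$, and $\tau\hat T=\check T\tau$ by \eqref{RTT}. Objects built from them carry the same accents. Let $\pi=1-E_{NN}$ act on the site $*$.

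\subsection{Moving the site through the chain}

Let $\cR=\cR(z,w)$ be the operator \eqref{minor} of the matrix $R_{0*}(z,w)$. Then $\hat\sT=\sT\cR$ and $\check\sT=\cR\sT$. For a monomial $\xi_J$ with index set $J$ and for $a\in J$, define $\xi_J^a$ by $\xi_J=\xi_J^a\xi_a$. We have
\begin{equation}\label{Rexp}
\cR\,(\xi_J\otimes e_b)=
\begin{cases}
f(z,w)\,\xi_J\otimes e_b,& b\in J,\\[2pt]
\xi_J\otimes e_b+g(z,w)\sum_{a\in J}c_{ab}\,\xi_J^a\xi_b\otimes e_a,& b\notin J,
\end{cases}
\end{equation}
where $c_{ab}=z$ for $a>b$ and $c_{ab}=w$ for $a<b$.

To check the first case, write $\xi_J$ with $\xi_b$ in the last position. Any exchange then produces $\xi_b$ twice. In the second case the outgoing index $b$ arises only without exchanges. To find the term with outgoing index $a$, put $\xi_a$ in the last position. The site must exchange with this factor and with no other.

Thus the only pole of $\cR$ is at $z=w$. Moreover, $\cR=1$ on $\Lambda^0\otimes W$ and $\cR=f(z,w)$ on $\Lambda^N\otimes W$. The product map $m:W\otimes W\to\Lambda^2$ satisfies $mPR(z,w)=-f(w,z)m$. Applying this $k$ times gives
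\begin{equation}\label{mLR}
m_L\cR(z,w)=(-q)^k\,\frac{w-q^{-2k}z}{w-z}\,m_R\qquad\text{on }\Lambda^k\otimes W.
\end{equation}

The key property of $\cR$ is
\begin{equation}\label{key}
\pi\cR\,\xi_N=\xi_N\,\pi\cR=\xi_N\,\pi\cR\pi .
\end{equation}
Indeed, by \eqref{Rexp} all three operators vanish on $\xi_J\otimes e_b$ if $b=N$ or $N\in J$. Otherwise $\pi$ removes the term $a=N$ on the left, and the remaining terms agree.

\begin{lemma}\label{L-MOVE}
We have
\begin{equation}\label{move}
\pi\check B(z)=f(z,w)\,\pi\hat B(z),\qquad \hat B(z)(e_N\otimes h)=f(z,w)^{N-1}e_N\otimes B(z)h .
\end{equation}
If $\pi(\tau-y)\psi=0$ for some $\psi\in W\otimes\cH$ and some scalar $y$, then
\begin{equation}\label{ext}
\pi\bigl(\tau-y\cR(z,w)\bigr)\hat\Xi_k(z)\psi=0,\qquad k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar\cR=\pi\cR\pi$. It commutes with $\xi_N$ by \eqref{key}. Moving $\pi$ from left to right by means of \eqref{key}, we obtain
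\[
\pi\check\Xi_k=(\bar\cR\,\xi_N\sT)^k\pi\cdot1=\pi\cR\,\hat\Xi_k .
\]
For $k=N$ this is the first identity in \eqref{move}. The second holds because $\cR$ acts on $\xi_N\Lambda\otimes e_N$ as the scalar $f(z,w)$. Finally, the displayed operator is unchanged by right multiplication by $\pi$. Hence
$\pi\tau\hat\Xi_k\psi=\pi\check\Xi_k\pi\tau\psi=y\,\pi\check\Xi_k\psi=y\,\pi\cR\hat\Xi_k\psi$.
\end{proof}

\subsection{Commutativity}

Let $B^{[k]}(x)$ be the operator \eqref{B} of the matrix
\[
T_0(x)R_{0k}(x,w)R_{0,k-1}(x,q^{-2}w)\cdots R_{01}(x,q^{2-2k}w).
\]
By the Yang--Baxter equation it descends from $W^{\otimes k}\otimes\cH$ to $\Lambda^k\otimes\cH$. Write $f_i=f(x,q^{-2i}w)$.

\begin{lemma}\label{L-COMM}
For $0\le k\le N$,
\begin{equation}\label{comm}
B^{[k]}(x)\,\Xi_k(w)=c_k\,\Xi_k(w)B(x),\qquad c_k=\prod_{i=0}^{k-1}f_i^{\,N-k+i}.
\end{equation}
Moreover, $B^{[N]}(x)=c_NB(x)$ on $\Lambda^N\otimes\cH$. Consequently $[B(x),B(w)]=0$.
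\end{lemma}

\begin{proof}
Let $\check B^{[k]}$ be defined like $B^{[k]}$, but with $T_0(x)$ to the right of all the $R$-matrices. By \eqref{RTT}, $\check B^{[k]}\sT(w)=\sT(w)B^{[k]}$. Applying the first identity in \eqref{move} to each of the $k$ sites gives $\xi_N\check B^{[k]}=f_0\cdots f_{k-1}\,\xi_NB^{[k]}$. The second identity gives $B^{[k+1]}\xi_N=f_k^{N-1}\xi_NB^{[k]}$. Therefore
\[
B^{[k+1]}\,\xi_N\sT(w)=\frac{f_k^{N-1}}{f_0\cdots f_{k-1}}\;\xi_N\sT(w)\,B^{[k]},
\]
and \eqref{comm} follows by induction.

On $\Lambda^N$ the product $R_{0N}\cdots R_{01}$ is the scalar $\delta(x)=f(x,q^{2-2N}w)$. To see this, apply it to $e_b\otimes\xi_b\cdots$ and argue as for \eqref{Rexp}. Multiplying $T(x)$ by $\delta(x)$ multiplies $B(x)$ by $\prod_{i=0}^{N-2}\delta(q^{-2i}x)^{N-1-i}=\prod_jf_j^{\,j}=c_N$. Now take $k=N$ in \eqref{comm}.
\end{proof}

\subsection{Coordinates on the enlarged space}

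Suppose that the minors of $T$ are regular at $w$ and $q^{-2}w$. Define $S:W\otimes\cH\to\cH$ by
\[
m_R\,\hat\Xi_{N-1}(q^{-2}w)\psi=\xi_N\cdots\xi_1\,S\psi,
\]
and put $S_k=S\tau^k$ for $0\le k\le N-1$. Generating coordinates by powers of $\tau$ follows an idea of Maillet and Niccoli \cite{MN1}. Property (i) below has a counterpart in \cite{Smi}.

\begin{lemma}\label{L-S}
The following statements hold.
\begin{itemize}
\item[\rm(i)] $S_k(e_N\otimes h)=\delta_{k,N-1}B(w)h$.
\item[\rm(ii)] $S_k\hat B(x)=f(x,w)^kB(x)S_k$.
\item[\rm(iii)] If $T$ has a vacuum flag and $\lambda_1(w)\ne0$, then $S(e_1\otimes h)=B_2(q^{-2}w)h$ for $h\in\cH_2$.
\item[\rm(iv)] If $\cH$ is uniform and $B(w)$ is invertible, then $\psi\mapsto(S_0\psi,\dots,S_{N-1}\psi)$ is a bijection $W\otimes\cH\to\cH^{\oplus N}$. In this case $\pi(\tau-y)\psi=0$ if and only if $S_k\psi=y^kS\psi$ for all $k$.
\end{itemize}
\end{lemma}

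\begin{proof}
Let $\pi(\tau-y)\psi=0$ and $G_k=\hat\Xi_k(q^{-2}w)\psi$. Since $\xi_Nm_R=\xi_Nm_R\pi$, equations \eqref{ext} and \eqref{split} give
\[
y\,m_RG_{k+1}=y\,\xi_Nm_R\sT(q^{-2}w)\cR G_k=\xi_Nm_R\sT(q^{-2}w)\tau G_k=\xi_N\sT(w)\,m_RG_k .
\]
Hence
\begin{equation}\label{Sy}
y^{N-1}\xi_N\cdots\xi_1\,S\psi=\bigl(\xi_N\sT(w)\bigr)^{N-1}\psi .
\end{equation}
We may take for $\psi$ the formal series $\sum_{k\ge0}y^{-k}\tau^k(e_N\otimes h)$. The right-hand side of \eqref{Sy} is then $\xi_N\cdots\xi_1B(w)h+O(y^{-1})$, which proves (i). Taking $\psi=e_1\otimes h$ and $y=\lambda_1(w)$, and using \eqref{onvac}, we obtain (iii).

To prove (ii) for $k=0$, apply \eqref{comm} to the matrix $\hat T$, with $N-1$ sites and with $q^{-2}w$ in place of $w$. The constant is then $\prod_{j=1}^{N-1}f_j^{\,j}=c_N$. Regard $*$ as the site number $N$ and apply $m_R$. This gives $B^{[N]}(x)S=c_NS\hat B(x)$, that is, $B(x)S=S\hat B(x)$. For $1\le k\le N-1$ we have $S_{k-1}=S_{k-1}\pi$ by (i). Thus \eqref{move} yields
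\[
S_k\hat B=S_{k-1}\check B\tau=f(x,w)S_{k-1}\hat B\tau,
\]
and (ii) follows by induction.

Let the weight spaces of $\cH$ have dimension $d$. The map in (iv) sends a weight space of $W\otimes\cH$, of dimension $Nd$, to $N$ copies of one weight space of $\cH$. By (i), $S_k\tau^l(e_N\otimes h)$ vanishes for $k+l<N-1$ and equals $B(w)h$ for $k+l=N-1$. Hence the map is surjective, and so bijective. By (i) again, $\ker\pi$ is the common kernel of $S_0,\dots,S_{N-2}$. This gives the last statement.
\end{proof}

\section{Action of $B(z)$ on Bethe vectors}\label{S-ACT}

In this section $N\ge3$, and $T$ has a vacuum flag with $\cH_2$ uniform. We fix a set $\bw$ that satisfies the conditions imposed on $\bt^1$ in proposition~\ref{P-GEN}, apart from the Bethe equations. That is:
\begin{itemize}
\item the numbers $w_j$, $f(w_i,w_j)$, $\lambda_1(w_j)$, $\lambda_2(w_j)$ are finite and nonzero;
\item the minors of $T$ are regular at $w_j$, and those of $T^{(2)}$ on $\cH_2$ are regular at $q^{-2}w_j$;
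\item the operators $B_2(w_j)$ and $B_2(q^{-2}w_j)$ are invertible.
\end{itemize}
We put
\[
\eta_j=\lambda_1(w_j)f(\bw_j,w_j).
\]

\subsection{The nested equations}

The operator $r_{ij}=R_{ij}(w_i,w_j)/f(w_i,w_j)$ changes the order of two adjacent sites from $(i,j)$ to $(j,i)$. It intertwines the corresponding products $\TT$ and the corresponding matrices $D$, and $\one r_{ij}=\one$. By the Yang--Baxter equation and unitarity, the operator of any reordering depends only on the initial and final orders. Let $\ell_j$ move the site $j$ to the first position, and let $\rho_j$ move it to the last one.

Put $\tau_j=D_j(w_j|\bw_j)$, where the site $j$ serves as the auxiliary space. Then
\begin{equation}\label{reorder}
\ell_jD_0(x|\bw)=D_0(x|\bw_j)R_{0j}(x,w_j)\,\ell_j,\qquad
\tau_j\ell_j=f(w_j,\bw_j)\,T^{(2)}_j(w_j)\,\rho_j .
\end{equation}
By the first identity, section~\ref{S-AS} applies to each site $j$, with $D(x|\bw_j)$ in the role of $T$ and $\tau_j$ in the role of $\tau$. The space $V^{\otimes(M-1)}\otimes\cH_2$ on which this matrix acts is uniform.

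We call $F\in V^{\otimes M}\otimes\cH_2$ a \emph{solution with parameters} $y_1,\dots,y_M$ if
\begin{equation}\label{sys}
\pi_j(\tau_j-y_j)\,\ell_jF=0,\qquad j=1,\dots,M .
\end{equation}
Without the projectors $\pi_j$ these would be the eigenvalue equations for the nested transfer matrix at the points $w_j$. For $\omega\in\cH_3$, the vector $e_2^{\otimes M}\otimes\omega$ is a solution with $y_j=\lambda_2(w_j)f(w_j,\bw_j)$.

\begin{lemma}\label{L-CHAIN}
Let the minors of $T^{(2)}$ on $\cH_2$ be regular at a point $x\notin\bw$. Then $\cB(x|\bw)$ maps solutions with parameters $y_j$ to solutions with parameters $y_jf(x,w_j)$. If, in addition, $B_2(x)$ is invertible and $f(x,\bw)\ne0$, then $\cB(x|\bw)$ is invertible, and its inverse maps solutions with parameters $y_j$ to solutions with parameters $y_j/f(x,w_j)$.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. By the induction hypothesis $\cB(w_j|\bw_j)$ is invertible. Hence lemma~\ref{L-S}(iv) provides coordinates $S_k\ell_jF$, $0\le k\le N-2$. The $j$th equation \eqref{sys} says that they form a geometric progression with ratio $y_j$. By lemma~\ref{L-S}(ii), $\cB(x|\bw)$ acts on the $k$th coordinate as $f(x,w_j)^k\cB(x|\bw_j)$. All the statements follow.
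\end{proof}

\subsection{Action of the quantum minors}

For $F\in V^{\otimes M}\otimes\cH_2$ define two vectors of $W\otimes\cH$:
\begin{equation}\label{psidef}
\begin{aligned}
\psi^R_x(F)&=\one\,\TT\,R_{1*}(w_1,x)\cdots R_{M*}(w_M,x)\,(F\otimes e_1),\\
\psi^L_x(F)&=f(\bw,x)^{-1}\one\,R_{1*}(w_1,x)\cdots R_{M*}(w_M,x)\,\TT\,(F\otimes e_1).
\end{aligned}
\end{equation}
These are the vectors \eqref{Phi} of the model enlarged by the site $*$ on the right or on the left. We show in appendix~\ref{A-COMP} that
\begin{align}
\psi^R_x(F)&=e_1\otimes\Phi(\bw;F)+\sum_{j=1}^Mw_jg(w_j,x)\,\eta_j\,\Phi(\bw_j;\ell_jF),\label{psiR}\\
\psi^L_x(F)&=e_1\otimes\Phi(\bw;F)+\sum_{j=1}^M\frac{w_jg(w_j,x)}{f(w_j,x)}\,\Phi(\bw_j;\tau_j\ell_jF).\label{psiL}
\end{align}
In the $j$th term the site $j$ is not contracted and is identified with $*$. Below we allow $F$ to carry an extra tensor factor $\Lambda^k(V)$, which is a spectator in these formulas.

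\begin{lemma}\label{L-MINOR}
Let $G\in\Lambda^k(V)\otimes V^{\otimes M}\otimes\cH_2$, and let $G'=\sD(q^{-2}z|\bw)G$. For generic $z$,
\begin{equation}\label{Tact}
\sT(z)\,m_R\psi^R_z(G)=\lambda_1(z)f(\bw,z)\,(-q)^{-k}\,m_L\psi^L_{q^{-2k}z}(G').
\end{equation}
\end{lemma}

\begin{proof}
Let $L_0(x)=R_{0M}(x,w_M)\cdots R_{01}(x,w_1)$, now with the full $R$-matrices. Then
\[
L_*(x)^{-1}=\frac{R_{1*}(w_1,x)\cdots R_{M*}(w_M,x)}{f(x,\bw)f(\bw,x)} .
\]
The $RTT$-relation gives $L_0T_0\TT=\TT T_0L_0$, and hence
\[
\one\,\sT(z)\,\TT\,\sL(z)^{-1}=\one\,\sL(z)^{-1}\,\TT\,\sT(z).
\]
We apply this identity to the vector $m_R\bigl(\sL(q^{-2}z)G\otimes e_1\bigr)$. By \eqref{split} for the matrix $L$, the left-hand side equals
\begin{equation}\label{lhs}
\frac{\sT(z)\,m_R\psi^R_z(G)}{f(z,\bw)f(\bw,z)} .
\end{equation}

On the right-hand side, by \eqref{onvac}, $\sT(z)$ produces
$\lambda_1(z)m_R(G'\otimes e_1)=\lambda_1(z)(-q)^{-k}m_L(G'\otimes e_1)$.
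Next, by \eqref{split}, $\sL(z)^{-1}m_L=m_L\,\sL(z)^{-1}L_*(q^{-2k}z)^{-1}$. An auxiliary space that enters $L^{-1}$ with an index greater than $1$ cannot exchange it if all the sites are to leave with the index $1$. Using \eqref{fg}, we therefore have on $\Lambda^k(V)$
\[
\one\,\sL(z)^{-1}=\prod_{i=0}^{k-1}\frac1{f(q^{-2i}z,\bw)f(\bw,q^{-2i}z)}\,\one=\frac{f(q^{-2k}z,\bw)}{f(z,\bw)}\,\one .
\]
So the right-hand side equals $\lambda_1(z)(-q)^{-k}m_L\psi^L_{q^{-2k}z}(G')/f(z,\bw)$. Comparison with \eqref{lhs} gives \eqref{Tact}.
\end{proof}

\subsection{Action of $B(z)$ on solutions of the nested equations}

We first keep $z$ generic. The next lemma contains the cancellation of all unwanted terms.

\begin{lemma}\label{L-STAR}
Let $z$ be generic, and let $G_0$ be a solution of \eqref{sys} with $y_j=\eta_jf(w_j,z)$. Then
\begin{equation}\label{star}
\bigl(\xi_N\sT(z)\bigr)^{N-2}\xi_N\,\psi^L_z(G_0)
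=\bigl(\lambda_1(z)f(\bw,z)\bigr)^{N-2}\xi_N\cdots\xi_1\,\Phi\bigl(\bw;\cB(q^{-2}z|\bw)G_0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $G'_k=\sD(q^{-2}z|\bw)G_k$ and $G_{k+1}=\xi_NG'_k$, so that $G'_0=G_0$. We claim that
\begin{equation}\label{cancel}
(-q)^{-k}\,\xi_Nm_L\psi^L_{q^{-2k}z}(G'_k)=m_R\psi^R_z(G_{k+1}).
\end{equation}
The first terms of \eqref{psiL} and \eqref{psiR} give equal contributions to the two sides. Consider the $j$th terms of the sums. By \eqref{ext}, applied to $G_{k+1}$ at the site $j$, and by \eqref{key},
\[
\xi_N\pi_j\bigl(\tau_j-y_j\cR(q^{-2}z,w_j)\bigr)\ell_jG'_k=0 .
\]
The operator $\xi_Nm_L$ vanishes on the kernel of $\xi_N\pi_j$. Hence \eqref{mLR} gives
\[
(-q)^{-k}\xi_Nm_L\,\tau_j\ell_jG'_k=y_j\,\frac{w_j-q^{-2k-2}z}{w_j-q^{-2}z}\;m_R\,\ell_jG_{k+1}.
\]
Since
\[
\frac{g(w_j,q^{-2k}z)}{f(w_j,q^{-2k}z)}\;f(w_j,z)\;\frac{w_j-q^{-2k-2}z}{w_j-q^{-2}z}=g(w_j,z),
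\]
the $j$th terms agree. This proves \eqref{cancel}.

For $k=0$, equation \eqref{cancel} reads $\xi_N\psi^L_z(G_0)=m_R\psi^R_z(G_1)$. For $k\ge1$ we combine it with \eqref{Tact} and obtain
\[
\xi_N\sT(z)\,m_R\psi^R_z(G_k)=\lambda_1(z)f(\bw,z)\,m_R\psi^R_z(G_{k+1}).
\]
After $N-2$ steps we reach $G_{N-1}=\xi_N\cdots\xi_2\,\cB(q^{-2}z|\bw)G_0$. For this vector, $m_R$ annihilates the sum over $j$ in \eqref{psiR}, which gives \eqref{star}.
\end{proof}

Now we let $z$ tend to $w_1$. Denote by $S$ and $S_k$ the maps of lemma~\ref{L-S} for the site $1$ and the matrix $D(x|\bw_1)$.

\begin{prop}\label{P-STEP}
Let $F$ be a solution of \eqref{sys} with $y_j=\eta_j$. Then
\begin{equation}\label{step}
\Phi(\bw;F)=B(w_1)\,\Phi(\bw_1;\tilde F),\qquad
\tilde F=\cB(w_1|\bw_1)^{-1}\cB(q^{-2}w_1|\bw_1)^{-1}SF .
\end{equation}
\end{prop}

\begin{proof}
The inverses in \eqref{step} exist by lemma~\ref{L-CHAIN}. The operator $B_2(x)$ is invertible for all $x$ outside a countable set, because its determinant on each weight space is a nonzero meromorphic function. So for generic $z$ we can define $F(z)=\cB(q^{-2}z|\bw)^{-1}F$. By lemma~\ref{L-CHAIN} and \eqref{fg}, this is a solution with parameters $\eta_jf(w_j,z)$. By lemma~\ref{L-S},
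\[
S_kF(z)=\bigl(\eta_1f(w_1,z)\bigr)^k\,\cB(q^{-2}z|\bw_1)^{-1}SF,\qquad 0\le k\le N-2 .
\]
As $z\to w_1$ we have $f(w_1,z)\to\infty$, so the coordinate $k=N-2$ dominates. Parts (i) and (iv) of lemma~\ref{L-S} give
\begin{equation}\label{limit}
\lim_{z\to w_1}f(w_1,z)^{2-N}F(z)=\eta_1^{N-2}\,e_N\otimes\tilde F .
\end{equation}

The map $\psi^L_z$ is regular at $z=w_1$. At this point $R_{1*}/f(w_1,z)$ is the permutation $P_{1*}$, and definition \eqref{psidef} gives
\[
\psi^L_{w_1}(e_N\otimes\tilde F)=T_*(w_1)\bigl(e_N\otimes\Phi(\bw_1;\tilde F)\bigr)=\sT(w_1)\,\xi_N\,\Phi(\bw_1;\tilde F).
\]
Substitute $G_0=F(z)$ into \eqref{star}, divide by $f(w_1,z)^{N-2}$, and let $z\to w_1$ through generic values. The left-hand side tends to $\eta_1^{N-2}\,\Xi_N(w_1)\Phi(\bw_1;\tilde F)$. The right-hand side tends to $\eta_1^{N-2}\,\xi_N\cdots\xi_1\Phi(\bw;F)$. Since $\eta_1\ne0$, we obtain \eqref{step}.
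\end{proof}

\section{Proofs of propositions~\ref{P-MAIN} and~\ref{P-GEN}}\label{S-PR}

\subsection{Proof of proposition~\ref{P-GEN}}

We use induction on $N$. For $N=2$ both sides of \eqref{gen} equal $T_{12}(\bt^1)\vac$.

Let $N\ge3$, and write $\bu=\bt^1$, $\bv=\bt^2$, $M=M_1$. The matrix $D(x|\bu)$ and the parameters $(\bt^2,\dots,\bt^{N-1})$ satisfy the assumptions of the proposition. In particular, their Bethe equations are \eqref{BE} with $s\ge2$. By the induction hypothesis,
\[
\BB_D(\bt^2,\dots,\bt^{N-1})=\cB(\bv|\bu)\,\bigl(e_2^{\otimes M}\otimes\omega\bigr),\qquad \omega\in\cH_3 .
\]
Here $\omega$ is the vector $C_3\cdots C_{N-1}\vac$ with the factor $B_3(q^{-2}\bu)$ omitted from $C_3$. For $N=3$ it is $\vac$.

For $0\le p\le M$ let $\bu_{\le p}=\{u_1,\dots,u_p\}$ and $\bu_{>p}=\bu\setminus\bu_{\le p}$. Abbreviate $\cB_p(x)=\cB(x|\bu_{>p})$, and define
\[
F_p=\frac{\cB_p(\bv)}{\cB_p(\bu_{\le p})\,\cB_p(q^{-2}\bu_{\le p})}\Bigl(e_2^{\otimes(M-p)}\otimes B_3(q^{-2}\bu_{\le p})\,\omega\Bigr).
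\]
By lemma~\ref{L-CHAIN}, this vector is well defined and solves \eqref{sys} for the set $\bw=\bu_{>p}$, with parameters
\[
y_j=\lambda_2(u_j)\,f(u_j,\bu_{>p}\setminus u_j)\,f(\bv,u_j)\,\frac{f(u_j,\bu_{\le p})}{f(\bu_{\le p},u_j)}
=\lambda_1(u_j)\,f(\bu_{>p}\setminus u_j,u_j).
\]
The last equality is \eqref{BE} with $s=1$. Thus $y_j=\eta_j$, and proposition~\ref{P-STEP} applies to $F_p$.

By lemma~\ref{L-S}(ii), $S\,\cB_p(x)=\cB_{p+1}(x)S$. By lemma~\ref{L-S}(iii), $S$ removes the first factor $e_2$ from the vector in parentheses and applies $B_3(q^{-2}u_{p+1})$. Hence $\tilde F_p=F_{p+1}$, and
\[
\Phi(\bu_{>p};F_p)=B(u_{p+1})\,\Phi(\bu_{>p+1};F_{p+1}).
\]
Iterating, we find $\BB(\bt)=\Phi(\bu;F_0)=B(\bu)F_M$. Since $\cB_M=B_2$, we have $F_M=C_2\cdots C_{N-1}\vac$. This proves \eqref{gen}. \qed

\subsection{Proof of proposition~\ref{P-MAIN}}

Commutativity follows from lemma~\ref{L-COMM}. Next, if a monodromy matrix satisfies $T_{ij}=0$ for $j>i+1$, then \eqref{minor} gives
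\begin{equation}\label{hess}
\xi_N\sT(z)\,\xi_N\xi_{N-1}\cdots\xi_k=\xi_N\xi_{N-1}\cdots\xi_{k-1}\;T_{N-1,N}\,T_{N-2,N-1}\cdots T_{k-1,k},
\end{equation}
where the arguments are omitted. In a special model the block $T^{(2)}$ of \eqref{twist} acts on $\cH_2$ as a bidiagonal matrix with $T_{a,a+1}=\kappa_{a+1}\beta_a$. Therefore
\[
B_s(z)=\prod_{a=s}^{N-1}(\kappa_{a+1}\beta_a)^{a-s+1},\qquad s\ge2 .
\]
These operators are invertible, so proposition~\ref{P-GEN} applies. The exponent of $\kappa_{a+1}\beta_a$ in $C_2\cdots C_{N-1}\vac$ is
\[
\sum_{s=2}^a(a-s+1)(M_s-2M_{s-1}+M_{s-2})=M_a-aM_1=-n_a .
\]
Thus, for the twisted matrix \eqref{twist},
\begin{equation}\label{beta}
\BB(\bt)=B(\bt^1)\prod_{a=2}^{N-1}(\kappa_{a+1}\beta_a)^{-n_a}\vac .
\end{equation}

Define a linear map $\Pi$ by $\Pi\bigl(\prod_a\beta_a^{-k_a}\bigr)=\prod_a\zeta_a^{k_a}/k_a!$ if all $k_a\ge0$, and by zero on all other monomials. Then
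\[
\Pi\beta_a=\partial_a\Pi,\qquad \Pi\alpha_i=q^{\hat n_i-\hat n_{i-1}}\Pi,
\]
so that $\Pi B(u)=B^g(u)\Pi$. Since $\BB(\bt)$ is a polynomial in the $\beta_a$, equation \eqref{const} gives $\Pi\,\BB(\bt)=\BB^0(\bt)$. Applying $\Pi$ to \eqref{beta}, we obtain \eqref{main}. \qed

\section*{Conclusion}

We have shown that in special trigonometric models of any rank the Bethe vectors are created by one commuting family of operators, evaluated at the first set of Bethe parameters. In the rational limit the operators $\alpha_i$ become trivial and the $\beta_a$ become numbers. For $N=3$, equation \eqref{beta} then takes the form of the main identity of \cite{LS}, with the same power of $\beta$.

The authors of \cite{LS} asked which structure of $B^g$ is responsible for the cancellation of unwanted terms. In our proof it is identity \eqref{key}: a site can be moved from one end of the chain to the other without changing $B$, up to a scalar factor and up to vectors in the direction $e_N$. This identity does not involve the vacuum eigenvalues, which explains why the cancellation is insensitive to them.

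One difference from the rational case remains. The numbers $M_s$ enter either the reference state in \eqref{main} or the coefficients of the operator in corollary~\ref{C-MAIN}. We have not settled whether a polynomial operator acting in $\cH^0$ itself can serve all colorings at once. We also make no claim about the completeness of the Bethe ansatz. Finally, the proof uses the top exterior power of $W$, so it does not cover the graded models for which a creation operator was conjectured in \cite{GL}.

\appendix

\section{Vectors of the composite models}\label{A-COMP}

Formulas \eqref{psiR} and \eqref{psiL} are instances of the coproduct property of Bethe vectors \cite{TV}. We give a direct proof. By the Yang--Baxter equation, reorderings of the sites also intertwine the products $R_{1*}\cdots R_{M*}$.

Let $U\subset W^{\otimes M}$ be spanned by the basis tensors with exactly one factor $e_1$. We claim that
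\begin{equation}\label{oneone}
\one\,\TT X=\sum_{j=1}^M\eta_j\,\Phi\bigl(\bw_j;\langle1|_j\,\ell_jX\bigr),\qquad X\in U\otimes\cH_2,
\end{equation}
where $\langle1|_j$ takes the component along $e_1$ at the site $j$.

Let $U_k$ consist of those $X\in U$ for which $\rho_kX$ has its factor $e_1$ at the site $k$. The operator $\rho_k^{-1}$ either leaves this factor at the site $k$, with a nonzero scalar weight, or moves it to a later site. Hence the subspaces $U_k$ span $U$. For $X\in U_k\otimes\cH_2$, the left-hand side of \eqref{oneone} equals $\lambda_1(w_k)\Phi(\bw_k;\langle1|_k\rho_kX)$ by \eqref{flag}. The terms $j\ne k$ on the right vanish: the site $j$ can be moved to the front while $k$ stays last, after which $k$ returns to its place without meeting $j$. For $j=k$ we have $\langle1|_k\ell_kX=\langle1|_k\rho_kX/f(\bw_k,w_k)$. This proves \eqref{oneone}.

Now write $R_{1*}\cdots R_{M*}(F\otimes e_1)=F\otimes e_1+X$, where the factor $e_1$ in $X$ is at one of the sites $1,\dots,M$. When the site $j$ stands first, it can receive $e_1$ only from the leftmost $R$-matrix. Hence $\langle1|_j\ell_jX=w_jg(w_j,x)\ell_jF$, with $j$ identified with $*$. Now \eqref{oneone} gives \eqref{psiR}.

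To prove \eqref{psiL}, put $\chi(X)=\one R_{1*}\cdots R_{M*}(X\otimes e_1)$. This map vanishes on tensors with two or more factors from $V$, and $\chi(e_1^{\otimes M})=f(\bw,x)e_1$. On tensors with exactly one factor from $V$,
\begin{equation}\label{chi}
\chi(X)=\sum_{j=1}^Mw_jg(w_j,x)f(\bw_j,x)f(w_j,\bw_j)\Bigl(\prod_{i\ne j}\langle1|_i\Bigr)\rho_jX .
\end{equation}
As above, it suffices to check this when $\ell_kX$ has $e_a$, $a>1$, at the site $k$ and $e_1$ at all other sites. Then the terms $j\ne k$ vanish, and both sides equal $w_kg(w_k,x)f(\bw_k,x)e_a$. It remains to apply \eqref{chi} to the corresponding component of $\TT F$. The $V$-component of $\bigl(\prod_{i\ne j}\langle1|_i\bigr)\rho_j\TT F$ is $\Phi\bigl(\bw_j;T^{(2)}_j(w_j)\rho_jF\bigr)$. The second identity in \eqref{reorder} now gives \eqref{psiL}.

\section{Invertibility of $B_s$ in spin chains}\label{A-INV}

In a finite-dimensional spin chain $T^0(u)$ is rational in $u$. After multiplication by a scalar function, $T^0(0)$ is lower triangular with invertible diagonal entries. We show that for $s\ge2$ the operator $B_s(u)$ of the twisted matrix \eqref{twist} is then invertible for all but finitely many $u$. The triangularity argument is modeled on the use of the companion twist in \cite{RV1}.

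Setting $\beta_a=1$ identifies each weight space of $\cH_s$ with $\cH^0_s$. The operator $B_s(u)$ is a homogeneous polynomial in the entries
\[
T_{ij}=\alpha_iT^0_{ij}+\beta_iT^0_{i+1,j},\qquad s\le i<N.
\]
Let $B^c_s(u)$ be the part obtained by choosing the second summand in every factor. It preserves the total color $\nu_1+\dots+\nu_{N-1}$ in $\cH^0_s$, while all the other terms increase it. Hence the determinant of $B_s(u)$ on every weight space equals $\det B^c_s(u)$, and this rational function is the same for all weight spaces.

At $u=0$ we have $T^0_{i+1,j}=0$ for $j>i+1$. By \eqref{hess}, $B^c_s(0)$ is a product of diagonal entries of $T^0(0)$, so it is invertible. Thus $\det B^c_s(u)$ is not identically zero and has finitely many zeros.

\end{document}
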